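\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\def\t{{\cal T}}
\def\A{{\cal A}}
\def\G{{\cal G}}
\def\ov{\overline}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\cq{\hfill$\square$\medskip}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf A NECESSARY AND SUFFICIENT CONDITION FOR THE CONVERGENCE OF POSITIVE SPATIAL TREES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a centered random walk indexed by a critical Galton-Watson tree with $n$ vertices and conditioned to stay positive. Le Gall proved that it converges to the conditioned Brownian snake when the offspring distribution has exponential moments and the displacements are symmetric with tails $o(y^{-4})$. We give a necessary and sufficient condition for this invariance principle, without symmetry, for every aperiodic offspring distribution attracted to a stable law of index $\alpha\in(1,2]$. For offspring distributions with finite variance, a finite fourth moment of the displacements is enough. The condition $o(y^{-4})$, which is the exact one for unconditioned trees, is not. We also find the asymptotics of the probability of staying positive.
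\end{abstract}

\section{Introduction}

The purpose of this work is to determine when a large random spatial tree, conditioned to lie in the positive half-line, satisfies an invariance principle.

Take a critical Galton-Watson tree with offspring distribution $\mu$, conditioned to have $n$ vertices. Attach to its edges independent copies of a centered variable $Y$, and define the position of a vertex by summing these displacements along its ancestral line. When $\mu$ has exponential moments, Janson and Marckert \cite{JM} showed that the rescaled spatial tree converges to the Brownian snake if and only if $P(|Y|>y)=o(y^{-4})$. Marzouk \cite{Ma} found the corresponding condition for every $\mu$ in the domain of attraction of a stable law. Recent extensions of these unconditioned results appear in \cite{ADGM} and \cite{DR}.

Now require all positions to be positive. Le Gall \cite[Theorem 2.2]{LG} proved convergence to the conditioned Brownian snake of Le Gall and Weill \cite{LGW}, assuming that $\mu$ has exponential moments and that $Y$ is symmetric with tails $o(y^{-4})$. His proof re-roots the tree at its lowest vertex. This reverses the displacements along a branch, which is why symmetry is needed. Weill \cite{We} and Miermont and Weill \cite{MW} adapted the method to the multitype trees that code Boltzmann planar maps, which we do not consider here. For independent displacements, we know of no earlier result without symmetry, or with stable branching.

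One would expect the conditioned theorem to hold under the same hypotheses as the unconditioned one. We show that this is false, and we identify the missing condition (Theorem \ref{main}). It says that one macroscopic upward displacement must be much less likely than the positivity of the whole tree. When $\mu$ has finite variance and $P(|Y|>y)=o(y^{-4})$, the consequences are as follows.
\begin{itemize}
\item The invariance principle holds if $Y$ is symmetric, or if $E[(Y^-)^4]<\infty$, or if $Y^+$ has a moment of order greater than $4$.
\item Every negative tail with $E[(Y^-)^4]=\infty$ occurs in a counterexample, and one can even have $E[(Y^+)^4]<\infty$.
\end{itemize}
The reason for the failure is that a heavy negative tail can make the probability of positivity $o(1/n)$. It may then be cheaper for the tree to leave the origin by one large jump.

Our proof does not use re-rooting. In a positive tree, the positions along an ancestral line form a random walk which is killed when one of the branches leaving that line reaches the negative half-line. Such Feynman-Kac descriptions are used in \cite{LGW} and \cite{ACM} in the continuous setting, and by Lalley and Shao \cite{LS} for the maximum of a branching random walk. We obtain sharp estimates for this walk, and transfer them to trees with exactly $n$ vertices through an inequality for positive forests. The last step follows Le Gall's strategy: we cut the tree at a small macroscopic level and apply the unconditioned theorem to the large subtree above the cut.

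Section 2 states the results. Section 3 studies the minimum of the unconditioned tree, which determines the killing rate, and Section 4 treats the killed walk. Section 5 describes the decomposition at a level. Section 6 shows that one subtree above that level contains almost all vertices, and estimates the probability of positivity. The main theorem is proved in Section 7. Section 8 derives the explicit conditions and the counterexamples.

\section{Assumptions and statement of the main results}

The offspring distribution $\mu$ is critical and aperiodic, satisfies $\mu(1)<1$, and belongs to the domain of attraction of a stable law of index $\alpha\in(1,2]$. If $g$ is its generating function, the last assumption means that
$$\psi(s)=g(1-s)-1+s,\qquad 0\le s\le 1,$$
is regularly varying at $0$ with index $\alpha$. The displacement $Y$ is centered, with variance $\rho^2\in(0,\infty)$. Put
$$q=\frac2{\alpha-1},\qquad p=q+2=\frac{2\alpha}{\alpha-1}\ge4 .$$
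Define $w(y)$ by $\psi(w(y))=w(y)/y^2$ for $y\ge\mu(0)^{-1/2}$, and by $w(y)=1$ for smaller $y\geq 0$. Set $N(y)=1/\psi(w(y))$. The functions $w$ and $N$ are monotone and regularly varying, with indices $-q$ and $p$. For large $n$, define $L_n$ and $B_n$ by
$$N(L_n)=n,\qquad B_n=n/L_n^2=1/w(L_n).$$
If $\mu$ has finite variance $\sigma^2$, then $p=4$ and $N(y)\sim\sigma^2y^4/2$.

Under $\P_x$, the pair $(\t,U)$ is a Galton-Watson tree $\t$ with positions $(U_v)_{v\in\t}$, where $U_\varnothing=x$ and the increments along edges are independent copies of $Y$. We write
$$\pi_n=\P_x(|\t|=n),\qquad \P^n_x=\P_x(\,\cdot\mid|\t|=n).$$
For $x\ge0$ we also set
$$\A=\{U_v>0\hbox{ for all }v\ne\varnothing\},\qquad f_n(x)=\P^n_x(\A),\qquad \ov\P^n_x=\P^n_x(\,\cdot\mid\A).$$
The integer $n$ is always taken large enough. Let $C$ and $V$ be the contour function and the spatial contour function. They record the generation and the position of the successive vertices met in the contour exploration of $\t$, and are interpolated linearly. For a tree with $n$ vertices, let
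$$X^{(n)}(t)=\Big(\frac{C(2(n-1)t)}{L_n^2},\ \frac{V(2(n-1)t)}{\rho L_n}\Big),\qquad 0\le t\le1.$$
Convergence of processes means weak convergence on $C([0,1],\R)^2$.

Let ${\bf h}$ be the normalized excursion of the height process with branching mechanism $\lambda^\alpha$. Given ${\bf h}$, let $Z$ be the continuous centered Gaussian process with ${\rm cov}(Z(s),Z(t))=\min_{[s,t]}{\bf h}$ for $s\le t$. We shall use the following result of Marzouk \cite{Ma}, which extends \cite{JM}.

\begin{theorem}\label{uncond}
Assume that
\begin{equation}\label{T}
\lim_{y\to\infty}N(y)\,P(|Y|>y)=0.
\end{equation}
Then the law of $X^{(n)}$ under $\P^n_0$ converges to that of $({\bf h},Z)$.
\end{theorem}

For $r>0$, let $F(r)=P(\min Z>-r)$, and let $\Theta_r$ be the law of $({\bf h},r+Z)$ given $\{\min Z>-r\}$. The next proposition defines the limiting object. For $\alpha=2$ it is Theorem 1.1 of \cite{LGW}, and $\Theta_0$ is then the law of $(\sqrt2\,\ov{\bf e}^0,2^{1/4}\ov Z^0)$ in the notation of \cite{LG}. We prove it for all $\alpha$ together with the main theorem.

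\begin{proposition}\label{limit}
As $r\downarrow0$, $\Theta_r$ converges to a probability measure $\Theta_0$, and $r^{-p}F(r)$ has a positive finite limit.
\end{proposition}

Let $u(y)=\P_y(\min_{v\in\t}U_v\le0)$ for $y\in\R$. Let $H$ be the solution on $[0,\infty)$ of
$$\frac{\rho^2}2H''=\psi'(u)\,H,\qquad H(0)=0,\quad H'(0)=1,$$
with $H'$ absolutely continuous. Introduce the truncated moments
$$J_\pm(a)=E[H(Y^\pm\wedge a)]=\int_0^aH'(y)\,P(Y^\pm>y)\,dy .$$

\begin{theorem}\label{main}
Let $x\ge0$. The following are equivalent.
\begin{description}
\item[(i)] The law of $X^{(n)}$ under $\ov\P^n_x$ converges to $\Theta_0$.
\item[(ii)] Condition {\rm(\ref{T})} holds and $P(Y>L_n)=o(\P^n_x(\A))$.
\item[(iii)] Condition {\rm(\ref{T})} holds and $J_+$ is slowly varying at infinity.
\end{description}
\end{theorem}

\begin{theorem}\label{proba}
Assume {\rm(\ref{T})} and let $x\ge0$. The sequence
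$$n\,\P^n_x(\A)\,\frac{J_-(L_n)}{J_+(L_n)}$$
is bounded away from $0$ and $\infty$. It converges if the conditions of Theorem \ref{main} hold.
\end{theorem}

The following consequences do not involve the function $H$.

\begin{corollary}\label{explicit}
Assume {\rm(\ref{T})}. The convergence in Theorem \ref{main} holds in each of the following cases:
\begin{description}
\item[(a)] $P(Y<-y)=O(P(Y>y))$ as $y\to\infty$;
\item[(b)] $E[N(Y^-)]<\infty$;
\item[(c)] $Y^+$ has a finite moment of some order greater than $p$;
\item[(d)] $P(Y>y)$ is regularly varying.
\end{description}
If $Y$ is symmetric, or if $E[N(|Y|)]<\infty$, then $n\P^n_x(\A)$ has a positive finite limit.

Conversely, suppose that $E[N(Y^-)]=\infty$. Then there is a centered variable $Y_*$, with $P(Y_*<-y)=P(Y<-y)$ for large $y$ and $E[N(Y_*^+)]<\infty$, for which {\rm(\ref{T})} holds but the convergence fails for every $x\ge0$.
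\end{corollary}

Case (a) contains Le Gall's theorem. In the symmetric case, the order $1/n$ is Proposition 4.2 of \cite{LG}, and the question of a limit is raised at the end of Section 4 of that paper.

\medskip
\noindent{\bf Conventions.} The letters $c$ and $K$ denote positive constants, which may change from line to line and may depend on $\mu$, the law of $Y$ and the fixed point $x$. We write $\asymp$ for two-sided bounds with such constants. After multiplying positions by a constant, we may and will assume that $\rho^2=2$. Condition (\ref{T}) is in force in Sections 3 to 6. It implies $E|Y|^3<\infty$.

We use Karamata's theorem and Potter's bounds \cite{BGT} freely. Since $\psi'$ is increasing and concave, $\psi'(s)\sim\alpha\psi(s)/s$ at $0$, and $s\psi''(s)\le\psi'(s)$. We also need three classical estimates:
\begin{equation}\label{GW}
\pi_n\sim\frac c{nB_n},\qquad \P_0(|\t|>n)\le\frac K{B_n},\qquad \P_0({\rm height}(\t)\ge y^2)\le Kw(y).
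\end{equation}
The first two follow from the local limit theorem, and the third is due to Slack \cite{Sl}.

Finally, given ${\bf h}$, the probability of $\{\min Z>-r\}$ is a positive and log-concave function of $r>0$, because $Z$ is centered Gaussian (see \cite{Bo} for log-concavity). Hence $F$ is positive and continuous, and $\Theta_r$ depends continuously on $r>0$. Theorem \ref{uncond} then shows that, if $y_n/(\rho L_n)\to r>0$,
\begin{equation}\label{macro}
f_n(y_n)\to F(r),\quad\hbox{and the law of $X^{(n)}$ under $\ov\P^n_{y_n}$ converges to $\Theta_r$.}
\end{equation}

\section{The minimal spatial position}

For a bounded function $\chi$, write $\ov\chi(y)=E[\chi(y+Y)]$. The function $u$ is nonincreasing, equals $1$ on $(-\infty,0]$ and tends to $0$ at infinity. By the branching property,
\begin{equation}\label{equ}
u=\ov u-\psi(\ov u)\qquad\hbox{on }(0,\infty).
\end{equation}

The first lemma goes back to \cite{LS} under stronger moment assumptions. See also \cite{Le}. For integer-valued displacements it was proved under (\ref{T}) by Aurillard and Mourichoux \cite[Theorem 1.1]{AM}. We include a short proof that covers real displacements.

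\begin{lemma}\label{tail}
Let $c_*=(q(q+1))^{1/(\alpha-1)}$. As $y\to\infty$,
$$u(y)\sim\ov u(y)\sim c_*w(y),\qquad \psi'(u(y))\sim p(p-1)\,y^{-2}.$$
\end{lemma}

\proof Call $\chi:\R\to[0,1]$ a subsolution on $(y_1,\infty)$ if $\chi\le\ov\chi-\psi(\ov\chi)$ there, and a supersolution if the reverse inequality holds. Suppose that $\chi_1$ is a subsolution, $\chi_2$ is a supersolution, and $\chi_1\le\chi_2$ on $(-\infty,y_1]$. Then $\chi_1\le\chi_2$ everywhere. Indeed, $s-\psi(s)$ is increasing and $1$-Lipschitz, so $d=(\chi_1-\chi_2)^+$ satisfies $d\le\ov d$ on $(y_1,\infty)$. A centered random walk enters $(-\infty,y_1]$ almost surely, and optional stopping gives $d=0$.

Fix $\lambda>0$. Choose a nonincreasing $\chi:\R\to(0,1]$, equal to $1$ on $(-\infty,0]$, such that for large $y$
$$\chi(y)=\lambda q(q+1)\int_y^\infty(t-y)\,w(t)\,t^{-2}\,dt\sim\lambda w(y).$$
For fixed $\eta>0$, condition (\ref{T}) gives
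$$P(|Y|>\eta y)+|\chi'(y)|\,E[|Y|;|Y|>\eta y]=o(w(y)/y^2).$$
Apply Taylor's formula on $\{|Y|\le\eta y\}$, and let $y\to\infty$ and then $\eta\to0$. We obtain
$$\ov\chi(y)-\chi(y)\sim\lambda q(q+1)\,w(y)/y^2,\qquad \psi(\ov\chi(y))\sim\lambda^\alpha\, w(y)/y^2.$$
If $\lambda<c_*$, then $\chi$ is a subsolution on some $(y_1,\infty)$, and comparison gives $\chi\le u(\cdot-y_1)$. If $\lambda>c_*$, then $\chi$ is a supersolution on some $(y_1,\infty)$ with $y_1>0$. Choosing $b>0$ with $u(b)\le\chi(y_1)$, we get $u(\cdot+b)\le\chi$. Hence $u\sim c_*w$. The other assertions follow from (\ref{equ}) and the identity $\alpha q(q+1)=p(p-1)$. \cq

The next lemma isolates the effect of the negative tail of $Y$ on $u$.

\begin{lemma}\label{smooth}
For large $y$ and $|t|\le y/2$,
\begin{equation}\label{lip}
|u(y+t)-u(y)|\le K(1+|t|)\,w(y)/y.
\end{equation}
Moreover, there is a function $\wh u$, with absolutely continuous derivative, such that as $y\to\infty$
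$$\wh u=u+O(w/y),\qquad \wh u'\sim-qc_*w/y,\qquad \wh u''=\psi(\wh u)-P(Y<-y)+O(w/y^3),$$
the last relation holding almost everywhere.
\end{lemma}

\proof Set $\kappa(t)=E[(Y-t)^+]$ for $t\ge0$ and $\kappa(t)=E[(t-Y)^+]$ for $t\le0$. This function is continuous, with $\kappa(0)>0$, $\int\kappa=\rho^2/2=1$ and $\int|t|\kappa(t)dt<\infty$. Its second derivative in the sense of distributions is the law of $Y$ minus $\delta_0$. Therefore $\wt u(y)=\int u(y+t)\kappa(t)dt$ satisfies $\wt u''=\ov u-u=\psi(\ov u)$ on $(0,\infty)$. Since $\wt u$ is bounded,
$$-\wt u'(y)=\int_y^\infty\psi(\ov u(t))\,dt\sim qc_*w(y)/y.$$
By the monotonicity of $u$,
$$\wt u(y)-\wt u(y+1)\ge\big(u(y+\tfrac14)-u(y+\tfrac34)\big)\int_{-1/4}^{1/4}\kappa(t)dt,$$
and (\ref{lip}) follows.

Now put
$$\wh u(y)=\int_{-y}^\infty u(y+t)\kappa(t)\,dt=\wt u(y)-\int_{-\infty}^{-y}\kappa(t)\,dt.$$
We have $\int_{|t|>y/2}\kappa=O(1/y)$, and $\kappa(-y)=o(w/y)$ by (\ref{T}). In the first integral, the range $|t|\le y/2$ contributes $u(y)+O(w/y)$ by (\ref{lip}). The range $t>y/2$ contributes $O(w/y)$. The remaining range contributes at most $\kappa(-y/2)\int_0^\infty u=O(w/y)$, where $u$ is integrable because $q\ge2$. Thus $\wh u=u+O(w/y)$.

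Differentiation gives $\wh u'=\wt u'+\kappa(-y)$ and $\wh u''=\psi(\ov u)-P(Y<-y)$. Since $\ov u-u=O(w/y^2)$, Lemma \ref{tail} shows that $\psi(\ov u)-\psi(\wh u)=O(w/y^3)$. \cq

\begin{proposition}\label{wronsk}
We have $yH'(y)/H(y)\to p$, so that $H$ is regularly varying with index $p$. The ratio $N(a)J_-(a)/H(a)$ has a positive finite limit as $a\to\infty$. If $J_-$ is unbounded, this limit is $(2p-1)qc_*$.
\end{proposition}

\proof By Lemma \ref{tail}, the positive function $r=yH'/H$ satisfies
$$yr'=(p-r)(r+p-1)+o(1),$$
and so $r\to p$. Consider $G=H\psi(\wh u)-H'\wh u'$. By the two lemmas,
$$G\sim(c_*^\alpha+pqc_*)\,Hw/y^2=(2p-1)qc_*\,H/N.$$
The bound $s\psi''(s)\le\psi'(s)$ gives $\psi'(\wh u)-\psi'(u)=O(y^{-3})$. Hence
$$G'=H'(\psi(\wh u)-\wh u'')+H\wh u'(\psi'(\wh u)-\psi'(u))=J_-'+\beta G,$$
where $\beta(y)=O(y^{-2})$. Fix $y_0$ large, so that $G>0$ on $[y_0,\infty)$. Then
$$G(a)=G(y_0)\,e^{\int_{y_0}^a\beta}+\int_{y_0}^ae^{\int_y^a\beta}\,dJ_-(y).$$
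Since $\beta$ is integrable, $G/J_-$ has a positive finite limit, which is $1$ if $J_-$ is unbounded. \cq

Together with (\ref{T}), the proposition gives
\begin{equation}\label{HJ}
H(a)\,P(|Y|>a)=o(J_-(a)),\qquad J_\pm(a)=a^{o(1)}.
\end{equation}
Note also that
\begin{equation}\label{slow}
J_\pm\hbox{ is slowly varying}\iff H(a)\,P(Y^\pm>a)=o(J_\pm(a)).
\end{equation}
One implication follows from $aJ'_\pm(a)\le KH(a)P(Y^\pm>a)$, and the other from $J_\pm(a)-J_\pm(a/2)\ge cH(a)P(Y^\pm>a)$. In particular, $J_-$ is always slowly varying.

\section{A killed random walk}

For $y\ge0$, set $k(y)=\psi'(\ov u(y))=1-g'(1-\ov u(y))$. The function $k$ is nonincreasing, $k(0)<1$ and $k(y)\sim p(p-1)y^{-2}$. Under $P_y$, let $(S_t)_{0\le t<\zeta}$ be the Markov chain on $[0,\infty)$ started from $y$, with lifetime $\zeta$ and sub-Markov kernel
$$M\chi(y)=(1-k(y))\,E[\chi(y+Y);\,y+Y>0].$$
Let $\tau_a=\inf\{t\ge0:S_t\ge a\}$ and $\phi(y,a)=P_y(\tau_a<\zeta)$.

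Running two chains with the same steps and the same uniform killing variables shows that $\phi(y,a)$ is nondecreasing in $y$. It is positive, and
\begin{equation}\label{harnack}
\phi(y,a)\ge\phi(y,b)\,\phi(b,a),\qquad \inf_{b\ge1}\phi(b,2b)>0.
\end{equation}
The first bound comes from the Markov property and monotonicity. The second comes from Donsker's theorem and $k(y)=O(y^{-2})$.

Put $I_0=[0,2)$ and $I_j=[2^j,2^{j+1})$ for $j\ge1$. Let $\ell_j$ be the number of times $t<\tau_a\wedge\zeta$ with $S_t\in I_j$.

\begin{lemma}\label{green}
Uniformly in $y\ge0$, $a\geq1$ and $j\ge0$,
$$E_y[\zeta]\le K(1+y)^2,\qquad E_y[\ell_j]\le K4^jP_y(\ell_j>0),\qquad E_y[\ell_j\mid\tau_a<\zeta]\le K4^j.$$
\end{lemma}

\proof Since $p(p-1)\ge12$, we can choose $\lambda$ with $k(y)(y^2+\lambda)\ge3$ for all $y\ge0$. Then $\chi(y)=y^2+\lambda$ satisfies $M\chi\le\chi-1$, which gives the first bound. The second holds because $k\ge c4^{-j}$ on $I_j$. Finally,
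$$E_y[\ell_j;\tau_a<\zeta]\le E_y[\ell_j]\,\sup_{I_j}\phi(\cdot,a),\qquad \phi(y,a)\ge P_y(\ell_j>0)\,\inf_{I_j}\phi(\cdot,a).$$
The supremum and the infimum are comparable by (\ref{harnack}). \cq

\begin{proposition}\label{hit}
For $a\ge1$ and $0\le y\le a$, we have $\phi(y,a)\ge cH(y)/H(a)$. For fixed $x\ge0$,
$$\phi(x,a)\asymp J_+(a)/H(a),\qquad a\ge1.$$
If $J_+$ is slowly varying, then $H(a)\phi(x,a)/J_+(a)$ converges as $a\to\infty$, and for every $\eta>0$
\begin{equation}\label{over}
P_x(S_{\tau_a}>(1+\eta)a\mid\tau_a<\zeta)\longrightarrow0.
\end{equation}
\end{proposition}

\proof Set $H_a(y)=H(y\wedge2a)$ and $e(y)=H(y)/(1+y)^3$. We claim that
\begin{equation}\label{drift}
-Ke(y)\le MH_a(y)-H(y)\le Ke(y)+KJ_+(a),\qquad 0\le y\le a.
\end{equation}
Suppose first that $y$ is large. By (\ref{lip}), $|H''(y+t)-H''(y)|\le K(1+|t|)e(y)$ for $|t|\le y/2$, where $H''$ stands for $\psi'(u)H$. Taylor's formula and $E|Y|^3<\infty$ give
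$$E[H(y+Y);|Y|\le y/2]=(1+\psi'(u(y)))H(y)+O(e(y)).$$
Moreover $(1-k(y))(1+\psi'(u(y)))=1+O(y^{-4})$. The event $\{Y<-y/2\}$ contributes between $0$ and $Ke(y)$ to $MH_a(y)$. On $\{Y>y/2\}$ we have $0\le H_a(y+Y)\le H(3(Y\wedge a))\le KH(Y\wedge a)$. This proves (\ref{drift}) for large $y$. For bounded $y$ it follows from $0\le MH_a(y)\le KJ_+(a)$.

By optional stopping,
\begin{equation}\label{stop}
E_y[H_a(S_{\tau_a});\tau_a<\zeta]=H(y)+E_y\Big[\sum_{t<\tau_a\wedge\zeta}(MH_a-H)(S_t)\Big],\qquad y\le a.
\end{equation}
The left side lies between $H(a)\phi(y,a)$ and $H(2a)\phi(y,a)$.

{\it Upper bound.} Put $A_j=H(2^j)\phi(y,2^j)$. By Lemma \ref{green}, visits to $I_j$ contribute at most $K2^{-j}A_j$ to $E_y[\sum_te(S_t)]$. For $j=0$ this uses $A_0\ge H(1)\phi(0,1)>0$. Hence (\ref{drift}) and (\ref{stop}) give
$$A_i\le K\big(H(y)+(1+y)^2J_+(2^i)\big)+K\sum_{j<i}2^{-j}A_j$$
for $2^i\geq y$, and this inequality is trivial for $2^i<y$. The discrete Gronwall lemma yields, uniformly in $y$ and $i$,
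\begin{equation}\label{Ai}
A_i\le K\big(H(y)+(1+y)^2J_+(2^i)\big).
\end{equation}
By monotonicity in $a$, this proves the upper bound for $\phi(x,a)$.

{\it Lower bound.} Use $A_j=H(2^j)$ when $2^j\le y$, and (\ref{Ai}) with (\ref{HJ}) otherwise. We find that $E_y[\sum_{t<\zeta}e(S_t)]$ is finite for every $y$, and is at most $KH(y)/y+y^{1+o(1)}=o(H(y))$ as $y\to\infty$. Thus (\ref{drift}) and (\ref{stop}) give $H(2a)\phi(y,a)\ge H(y)/2$ for $y_0\le y\le a$, where $y_0$ is a constant. Smaller values of $y$ are handled by (\ref{harnack}). This proves the first assertion. Considering the first step of the chain, we then get
$$\phi(x,a)\ge\phi(0,a)=(1-k(0))\,E[\phi(Y,a);Y>0]\ge cJ_+(a)/H(a).$$

{\it Convergence.} Let $J_+$ be slowly varying. For $a>x$,
$$P_x(\tau_a<\zeta,\ S_{\tau_a}>(1+\eta)a)\le E_x[\zeta]\,P(Y>\eta a),$$
which is $o(\phi(x,a))$ by (\ref{slow}). This is (\ref{over}). It follows that the left side of (\ref{stop}), with $y=x$, is equivalent to $H(a)\phi(x,a)$.

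For each fixed $y$, the ratio $(MH_a-H)(y)/J_+(a)$ converges as $a\to\infty$. If $J_+$ is bounded, this follows from monotone convergence and (\ref{drift}). If $J_+$ is unbounded, the limit is $1-k(y)$, because $H(y+t)\sim H(t)$ as $t\to\infty$ and $J_+(2a)\sim J_+(a)$. For $y\le a$ the ratio is bounded in absolute value by $K(1+e(y))$. We can therefore divide (\ref{stop}) by $J_+(a)$ and apply dominated convergence. \cq

\section{Decomposing a positive tree at a level}

For $v\in\t$, let $\t^{[v]}$ be the subtree originating from $v$, and let $\t^{(v)}$ be the tree obtained by deleting the strict descendants of $v$ and marking $v$. Both keep their spatial positions. Let $\A^{(v)}$ be the event that all non-root vertices of $\t^{(v)}$ have positive positions. Given $\t^{(v)}$, the law of $\t^{[v]}$ is $\P_{U_v}$.

The tree $\t^{(v)}$ consists of the ancestral line of $v$, called the {\it spine}, and of {\it branches}. A branch is an edge leaving the spine, together with the subtree above that edge. A branch attached at position $s$ is positive, apart from its base point, with probability $1-\ov u(s)$. Moreover $\sum_jj\mu(j)(1-\ov u(s))^{j-1}=1-k(s)$. Induction on $t$ thus gives the many-to-one formula
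\begin{equation}\label{many}
\E_y\Big[\sum_{|v|=t}{\bf1}_{\A^{(v)}}\Phi(U_{v_0},\ldots,U_{v_t})\Big]=E_y[\Phi(S_0,\ldots,S_t);\,t<\zeta],
\end{equation}
where $|v|$ is the generation of $v$, $v_0,\ldots,v_t$ is its spine, and $\Phi\geq0$.

In particular, $\E_y[|\t|;\A]\le E_y[\zeta]\le K(1+y)^2$. Let $m_1(s)$ be the expectation of the size of a branch attached at $s$, restricted to the event that this branch is positive. Then, for $s\ge0$,
\begin{equation}\label{branch}
m_1(s)\le K(1+s)^2,\qquad g''(1-\ov u(s))\le\frac{k(s)}{\ov u(s)}\le\frac K{(1+s)^2w(s)}.
\end{equation}

As in \cite{LG}, call $z$ an {\it exit vertex} at level $a$ if $U_z\ge a$ and all strict ancestors of $z$ have positions less than $a$. By (\ref{many}), the formula
$$\Q_{y,a}[\Phi]=\frac1{\phi(y,a)}\,\E_y\Big[\sum_{z\ {\rm exit}}{\bf1}_{\A^{(z)}}\Phi(\t^{(z)})\Big]$$
defines a probability measure on spatial trees with a marked leaf $z$. Under $\Q_{y,a}$, the spine is distributed as $(S_t)_{t\le\tau_a}$ given $\{\tau_a<\zeta\}$. Let $R$ be the number of vertices other than $z$.

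\begin{lemma}\label{rest}
Uniformly in $y\ge0$ and $a,b\ge1$, we have $\Q_{y,a}[|z|]\le Ka^2$ and $\Q_{y,a}[R]\le KN(a)$. The probability under $\Q_{y,a}$ that some branch has height at least $b^2$, or rises by at least $b$ above its base point, is at most $Kw(b)/w(a)$.
\end{lemma}

\proof Condition on the spine, and consider one of its vertices other than $z$, at position $s$. The expected sum of a functional $\Phi\ge0$ over the branches at this vertex is
$$\frac{g''(1-\ov u(s))}{1-k(s)}\,E[\Phi;\hbox{ the branch is positive}],$$
where the last expectation refers to an unconditioned branch attached at $s$.

If $\Phi$ is the size, this is at most $K/w(s)$ by (\ref{branch}). If $\Phi$ is the indicator that the branch has one of the two stated properties, then $E[\Phi]\le Kw(b)$, by (\ref{GW}) and Lemma \ref{tail} applied to $-Y$. The expected sum is then at most $Kw(b)/((1+s)^2w(s))$.

By Lemma \ref{green}, the expected number of spine vertices other than $z$ in $I_j$ is at most $K4^j$. Summing over the $j$ with $2^j\le a$ gives the three bounds. \cq

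Define the {\it deficit} at level $a$ by
$$D_a=|\t|-\max\{|\t^{[z]}|:z\hbox{ is an exit vertex at level }a\},$$
with $\max\emptyset=0$. Let $\delta\le1/4$. If $|\t|=n$ and $D_a\le\delta n$, the maximum is attained at a unique vertex $z$. Consequently, for nonnegative $\Phi$ and $\Psi$,
\begin{equation}\label{dec}
\begin{split}
&\E^n_y\big[\Phi(\t^{(z)})\Psi(\t^{[z]});\,\A,\ D_a\le\delta n\big]\\
&\qquad=\phi(y,a)\,\Q_{y,a}\Big[{\bf1}_{\{R\le\delta n\}}\,\Phi\,\frac{\pi_{n-R}}{\pi_n}\,\E^{n-R}_{U_z}[\Psi;\A]\Big].
\end{split}
\end{equation}
The ratio $\pi_{n-R}/\pi_n$ is bounded above and below, by (\ref{GW}).

To control the deficit, let $\Xi_b$ be the number of ordered pairs of vertices that do not belong to a common subtree $\t^{[z]}$ with $z$ an exit vertex at level $b$.

\begin{lemma}\label{pairs}
For $y\ge0$ and $b\ge1$, $\E_y[\Xi_b;\A]\le Kb^2N(b)$.
\end{lemma}

\proof Sort the pairs by their most recent common ancestor $v$. The whole spine of $v$ lies below $b$. Either one member of the pair is $v$, or its members descend from two different children of $v$. Given $\A^{(v)}$ and $U_v=s$, the expected number of such pairs on the event $\A$ is at most
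$$2\,\E_s[|\t|;\A]+g''(1-\ov u(s))\,m_1(s)^2\le KN(s)\le KN(b).$$
By (\ref{many}) and Lemma \ref{green}, the expected number of vertices $v$ for which $\A^{(v)}$ holds and whose spine lies below $b$ is at most $Kb^2$. \cq

\section{Estimates for positive trees with $n$ vertices}

Lemma \ref{pairs} concerns trees of unrestricted size. The following inequality allows us to fix the size while retaining almost all the cost of positivity.

\begin{lemma}\label{forest}
Let $r\ge2$ be an integer. Consider finitely many independent spatial trees started from positive points, and let $s$ be the probability that all of them are positive. For every $j\ge1$, the probability that they are all positive and have $j$ vertices in total is at most $K_r\,s^{1-1/r}/j$, where $K_r$ depends only on $r$ and $\mu$.
\end{lemma}

\proof We first note that a forest of $i\ge1$ trees has exactly $j$ vertices with probability at most $K/j$, uniformly in $i$. It suffices to check this for large $j$. By Kemperman's formula the probability is $(i/j)P(W_j=-i)$, where $W$ is the random walk with step distribution $\mu(\cdot+1)$. Since $j\psi(1/B_j)=1$, we have $E[e^{-W_t/B_j}]\le K$ for $t\le j$. On $\{W_j=-i\}$, one of the two halves of the walk has an increment at most $-i/2$. Apply the exponential bound to that half and the local limit theorem to the other. This gives $P(W_j=-i)\le KB_j^{-1}e^{-i/(2B_j)}\le K/i$.

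Next, distribute the trees into $r$ groups. The weight of a group is the probability that all its trees are positive, so an empty group has weight $1$. Add the trees one at a time, each to a group whose weight is currently maximal. Each tree is positive with probability at least $\mu(0)$, so the ratio of any two weights remains at least $\mu(0)$. At the end, every group has weight at least $\mu(0)s^{1/r}$.

If the total size is $j$, some group has size at least $j/r$. Fix that group and condition on the others. They are all positive with probability at most $s^{1-1/r}/\mu(0)$. The size of the chosen group is then prescribed and at least $j/r$, which has probability at most $Kr/j$. Summing over the $r$ groups completes the proof. \cq

\begin{lemma}\label{one}
For all large $m$, and all $y\ge0$, $b\ge1$ and $\ell\in(0,m]$,
$$\P^m_y(\A,\ D_b\ge\ell)\le K\Big(\frac m\ell\Big)^2\Big(\frac b{L_m}\Big)^{p+1}.$$
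\end{lemma}

\proof The bound is trivial if $b>L_m$. It is also trivial if $\ell<2$, since $L_m=m^{1/p+o(1)}$. Otherwise put $j=\lfloor\ell/2\rfloor$ and $t=m-j\ge m/2$.

Under $\P_y$, reveal the numbers of children of the first $t$ vertices in lexicographical order, together with the positions of these children. Let ${\cal F}$ be the resulting $\sigma$-field. Let ${\cal E}\in{\cal F}$ be the event that $|\t|>t$ and that at least $m\ell/4$ of the pairs counted by $\Xi_b$ have both members among the first $t$ vertices.

If $|\t|=m$ and $D_b\ge\ell$, every subtree above an exit vertex has at most $m-\ell\le t-\ell/2$ vertices. Each of the first $t$ vertices is then the first member of at least $\ell/2$ such pairs, and so ${\cal E}$ occurs.

Given ${\cal F}$, the rest of the tree is a forest of independent spatial trees. Lemma \ref{forest} and H\"older's inequality give
\begin{align*}
\P_y(|\t|=m,\ \A,\ D_b\ge\ell)&\le\frac{K_r}j\,\E_y\big[{\bf1}_{\cal E}\,\P_y(\A\mid{\cal F})^{1-1/r}\big]\\
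&\le\frac{K_r}j\,\P_y(|\t|>t)^{1/r}\,\P_y({\cal E}\cap\A)^{1-1/r}.
\end{align*}
We have $\P_y(|\t|>t)\le K/B_m$. By Lemma \ref{pairs} and Potter's bounds,
$$\P_y({\cal E}\cap\A)\le\frac{Kb^2N(b)}{m\ell}=\frac K{B_m}\,\frac m\ell\,\frac{b^2N(b)}{L_m^2N(L_m)}\le\frac K{B_m}\,\frac m\ell\Big(\frac b{L_m}\Big)^{p+3/2}.$$
Take $r\ge2p+3$ and divide by $\pi_m\asymp1/(mB_m)$. \cq

The exponent $p+1$ exceeds the index $p$ of $H$. This margin lets us sum over all scales.

\begin{proposition}\label{deficit}
For all large $n$, and all $y\ge0$, $a\in[1,L_n]$ and $\delta\in(0,1/4]$,
$$\P^n_y(\A,\ D_a>\delta n)\le K\delta^{-2}(a/L_n)^{3/4}\,\phi(y,L_n).$$
\end{proposition}

\proof Put $b_i=2^{-i}a$ and $\delta_i=2^{-i/8}\delta$, and define $i_0$ by $b_{i_0}\in[1,2)$. On the event considered, let $i$ be the largest index in $\{0,\ldots,i_0\}$ with $D_{b_i}>\delta_in$.

If $i<i_0$, there is an exit vertex $z$ at level $b_{i+1}$ with $|\t^{[z]}|\ge(1-\delta_{i+1})n$. Exit vertices of $\t^{[z]}$ at level $b_i$ are also exit vertices of $\t$. Hence the deficit of $\t^{[z]}$ at level $b_i$ is at least $(\delta_i-\delta_{i+1})n$. By (\ref{dec}) and Lemma \ref{one}, the contribution of the index $i$ is at most
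$$K\phi(y,b_{i+1})\,\delta_i^{-2}\,(b_i/L_n)^{p+1}.$$
For $i=i_0$ the same bound follows directly from Lemma \ref{one}, because $\phi(y,b_{i_0+1})\ge\phi(0,1)>0$.

By (\ref{harnack}), Proposition \ref{hit} and Potter's bounds,
$$\phi(y,L_n)\ge c\,\phi(y,b_{i+1})\,(b_i/L_n)^{p+1/4}.$$
The contribution of $i$ is therefore at most $K\delta^{-2}2^{-i/2}(a/L_n)^{3/4}\phi(y,L_n)$. Summing over $i$ gives the result. \cq

\begin{corollary}\label{compare}
For large $n$, uniformly in $y\ge0$, we have $f_n(y)\asymp\phi(y,L_n)$.
\end{corollary}

\proof The upper bound follows from (\ref{dec}) and Proposition \ref{deficit} with $a=L_n$ and $\delta=1/4$. For the lower bound, take $a=\eps L_n$. By Lemma \ref{rest}, we can fix $\eps\in(0,1)$ so that $\Q_{y,a}(R\le n/4)\ge1/2$ for large $n$. Then (\ref{dec}) and (\ref{macro}) give
$$f_n(y)\ge c\,\phi(y,a)\min_{3n/4\le m\le n}f_m(\eps L_m)\ge c\,\phi(y,L_n).$$
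\cq

Combining this with Propositions \ref{hit} and \ref{wronsk}, we get
\begin{equation}\label{order}
f_n(x)\asymp\frac{J_+(L_n)}{H(L_n)}\asymp\frac{J_+(L_n)}{nJ_-(L_n)},
\end{equation}
which is the first assertion of Theorem \ref{proba}.

\section{Proof of the main results}

Conditions (ii) and (iii) of Theorem \ref{main} are equivalent by (\ref{order}) and (\ref{slow}). To pass from the sequence $(L_n)$ to all real levels, use monotonicity and $L_{n+1}\sim L_n$.

\medskip
\noindent{\bf Sufficiency.} Assume (iii). For small $\eps>0$, set
$$a=\eps\rho L_n,\qquad\delta=\eps^{1/4}.$$
We write $o_\eps(1)$ for a quantity that tends to $0$ when we take the upper limit of its absolute value as $n\to\infty$ and then let $\eps\to0$.

\smallskip
{\it First step: one large subtree.} Let $\G=\{D_a\le\delta n,\ U_z\le(1+\delta)a\}$, with $z$ as in (\ref{dec}). Under $\Q_{x,a}$, the letter $\G$ denotes the same event with $R$ in place of $D_a$. We claim that
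\begin{equation}\label{good}
\ov\P^n_x(\G^c)=o_\eps(1),\qquad\Q_{x,a}(\G^c)=o_\eps(1).
\end{equation}
The second estimate follows from Lemma \ref{rest} and (\ref{over}). For the first, Proposition \ref{deficit} and Corollary \ref{compare} give $\ov\P^n_x(D_a>\delta n)\le K\eps^{1/4}$. By (\ref{dec}), the rest of $\G^c$ has probability at most
$$K\,\frac{\phi(x,a)}{f_n(x)}\,\Q_{x,a}(U_z>(1+\delta)a).$$
For fixed $\eps$ the ratio is bounded in $n$, and the last factor tends to $0$ by (\ref{over}).

On $\G$, put $m=|\t^{[z]}|$. By (\ref{dec}), the law of $\t^{(z)}$ under $\ov\P^n_x(\,\cdot\cap\G)$ has a density with respect to $\Q_{x,a}$, which is at most
$$K\,\frac{\phi(x,a)f_m(2a)}{f_n(x)}\le K\,\frac{\phi(x,a)\phi(a,L_n)}{\phi(x,L_n)}\le K.$$
Here we used Corollary \ref{compare} and (\ref{harnack}), so $K$ does not depend on $\eps$.

Let $[t_1,t_2]\subset[0,1]$ be the rescaled time interval during which the contour explores $\t^{[z]}$. Its length is at least $1-2\delta$. For $\eta>0$, let $\G_\eta$ be the event that $\G$ holds and that both components of $X^{(n)}$ lie in $[0,\eta]$ outside $(t_1,t_2)$. The density bound, Lemma \ref{rest} and (\ref{good}) show that, for each fixed $\eta$,
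\begin{equation}\label{small}
\ov\P^n_x(\G_\eta^c)=o_\eps(1).
\end{equation}

{\it Second step: the law of the large subtree.} We first check that
\begin{equation}\label{ratio}
F((1+3\delta)\eps)/F(\eps)\longrightarrow1\qquad\hbox{as }\eps\to0.
\end{equation}
Apply (\ref{dec}) with starting point $a$ and level $a'=(1+3\delta)a$. This gives
$$f_n(a)\ge\phi(a,a')\,\Q_{a,a'}(R\le\delta n)\min_{(1-\delta)n\le j\le n}\frac{\pi_j}{\pi_n}f_j(a').$$
By Donsker's theorem, with probability $1-o_\eps(1)$ the unkilled walk started from $a$ reaches $[a',\infty)$ within $\delta a^2$ steps and without going below $a/2$. Along such a path the probability of being killed is at most $K\delta$. Hence $\phi(a,a')=1-o_\eps(1)$. The second factor is $1-o_\eps(1)$ by Lemma \ref{rest}. By (\ref{GW}) and (\ref{macro}), the lower limit of the minimum as $n\to\infty$ is at least $F((1+3\delta)\eps)$. Since $f_n(a)\to F(\eps)$ and $F$ is nondecreasing, (\ref{ratio}) follows.

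Let $\wt X$ be the process $X^{(m)}$ associated with $\t^{[z]}$. By (\ref{dec}), given $\G$ and $\t^{(z)}$, this subtree has law $\ov\P^m_{U_z}$. For large $n$ we have, on $\G$,
$$\theta:=L_m/L_n\in[1-\delta,1],\qquad U_z/(\rho L_m)\in[\eps,(1+3\delta)\eps].$$
By (\ref{macro}) and compactness, the Prokhorov distance between the conditional law of $\wt X$ and $\Theta_{U_z/(\rho L_m)}$ tends to $0$ uniformly on $\G$ as $n\to\infty$. In particular, for fixed $\eps$, the laws of $\wt X$ given $\G$ form a tight sequence.

For $r\ge\eps$, translate the spatial component under $\Theta_r$ by $\eps-r$. The total variation distance between the resulting law and $\Theta_\eps$ is $1-F(\eps)/F(r)$. By (\ref{ratio}), the law of $\wt X$ given $\G$ is therefore at Prokhorov distance $o_\eps(1)$ from $\Theta_\eps$.

\smallskip
{\it Third step: convergence.} Write $\wt X=(\wt C,\wt V)$. On $\G$,
\begin{equation}\label{affine}
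X^{(n)}(t_1+(t_2-t_1)s)=\big(|z|/L_n^2+\theta^2\wt C(s),\ \theta\wt V(s)\big),\qquad0\le s\le1.
\end{equation}
Let $\|\cdot\|$ be the uniform norm and $\omega$ the modulus of continuity, both for the maximum norm on $\R^2$. On $\G_\eta$, for $h<1/2$,
$$\omega(X^{(n)},h)\le\omega(\wt X,2h)+\eta.$$
Given $\eta$, use (\ref{small}) to choose $\eps$ such that $\ov\P^n_x(\G_\eta^c)\le\eta$ for large $n$. The tightness of $\wt X$ for this $\eps$ gives
$$\lim_{h\to0}\limsup_{n\to\infty}\ov\P^n_x(\omega(X^{(n)},h)>2\eta)\le\eta.$$
Since $X^{(n)}(0)\to0$, the laws of $X^{(n)}$ under $\ov\P^n_x$ are tight.

Formula (\ref{affine}) also gives, on $\G_\eta$,
$$\|X^{(n)}-\wt X\|\le K\big(\omega(X^{(n)},2\delta)+\delta\|X^{(n)}\|+\eta\big).$$
By the tightness just proved, (\ref{small}) and the second step, the Prokhorov distance between the law of $X^{(n)}$ and $\Theta_\eps$ is $o_\eps(1)$. Thus $\Theta_\eps$ converges, as $\eps\to0$, to every subsequential limit of the laws of $X^{(n)}$.

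Any bounded $Y$ satisfies (iii), so this proves the existence of $\Theta_0$. It also proves that (iii) implies (i). Note for later use that the spatial component is not almost surely zero under $\Theta_0$. Indeed, on $\G$ the spatial component of $X^{(n)}$ reaches $\eps$.

\smallskip
{\it Fourth step: the probability of positivity.} By (\ref{dec}), (\ref{good}), (\ref{macro}) and (\ref{ratio}),
$$f_n(x)=\phi(x,a)\,F(\eps)\,(1+o_\eps(1)).$$
Proposition \ref{hit} gives $\phi(x,a)/\phi(x,L_n)\to(\eps\rho)^{-p}$, so that
$$f_n(x)/\phi(x,L_n)=(\eps\rho)^{-p}F(\eps)\,(1+o_\eps(1)).$$
The left side does not depend on $\eps$, and it is bounded away from $0$ and $\infty$. It therefore converges, and $(\eps\rho)^{-p}F(\eps)$ has the same limit. This completes the proof of Proposition \ref{limit}. Together with Propositions \ref{hit} and \ref{wronsk}, it also completes the proof of Theorem \ref{proba}.

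\medskip
\noindent{\bf Necessity.} We now assume (i), and no longer assume (\ref{T}). Write $Y_e$ for the displacement along the edge $e$. Under $\ov\P^n_x$, tightness implies that, in probability,
\begin{equation}\label{nojump}
\max_e|Y_e|/L_n\to0,\qquad{\rm height}(\t)/n\to0.
\end{equation}
The spatial component under $\Theta_0$ is nonnegative and not almost surely zero. Hence there are $\eta>0$ and $s_1<s_2$ such that, with probability at least $c$ for large $n$, we have $V>4\eta L_n$ throughout $[2(n-1)s_1,2(n-1)s_2]$.

Call an edge {\it high} if all vertices of the subtree above it have positions greater than $4\eta L_n$. On the preceding event, an edge crossed twice during that time interval is high. The edges crossed only once form a path, whose length is at most twice the height of $\t$. Therefore, for some $c'>0$, the event
$${\cal B}=\A\cap\{\max_e|Y_e|\le\eta L_n\}\cap\{\hbox{at least $c'n$ edges are high}\}$$
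satisfies $\ov\P^n_x({\cal B})\ge c$ for large $n$.

Number the edges in lexicographical order. Replacing one $Y_e$ by an independent copy $Y'$ preserves $\P^n_x$. Suppose that ${\cal B}$ holds, that $e$ is high, and that $\eta L_n<|Y'|\le2\eta L_n$. Then the new tree is still positive, and $e$ is its only edge whose displacement exceeds $\eta L_n$ in absolute value. These outcomes are disjoint for different $e$. Summing over $e$ gives
$$\ov\P^n_x\big(\max_e|Y_e|>\eta L_n\big)\ge c'n\,\ov\P^n_x({\cal B})\,P(\eta L_n<|Y|\le2\eta L_n).$$
By (\ref{nojump}), it follows that $P(y<|Y|\le3y/2)=o(1/N(y))$. Summing along a geometric sequence yields (\ref{T}).

Finally, fix $j\ge1$ with $\mu(j)>0$. Consider the trees in which the root has $j$ children, the first child has displacement greater than $L_n$, and the other children are leaves with positive displacements. Using (\ref{macro}), which is now available, we get
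$$\ov\P^n_x\big(\max_eY_e>L_n\big)\ge c\,P(Y>L_n)\,\frac{\pi_{n-j}f_{n-j}(L_n)}{\pi_nf_n(x)}\ge c\,\frac{P(Y>L_n)}{f_n(x)}.$$
By (\ref{nojump}), condition (ii) holds. This completes the proof of Theorem \ref{main}. \cq

\section{Explicit conditions and counterexamples}

\noindent{\bf Proof of Corollary \ref{explicit}:} In cases (a) and (b), we show that $J_-\le KJ_+$ on $[1,\infty)$. Then $J_+$ is slowly varying, by (\ref{HJ}) and (\ref{slow}). In case (a) the bound is immediate. For case (b), Proposition \ref{wronsk} gives
\begin{equation}\label{logJ}
(\log J_-)'(y)=\frac{H'(y)}{J_-(y)}\,P(Y<-y)\le K\,\frac{N(y)}y\,P(Y<-y),\qquad y\ge1.
\end{equation}
The right side is integrable when $E[N(Y^-)]<\infty$, so $J_-$ is bounded.

In case (c), $J_+$ is bounded. In case (d), $J_+'$ is regularly varying, with index at most $-1$ by (\ref{T}), so $J_+$ is slowly varying.

If $Y$ is symmetric, then $J_+=J_-$. If $E[N(|Y|)]<\infty$, then $J_-$ is bounded, hence $H\asymp N$ at infinity and $J_+$ is bounded too. In both cases, Theorem \ref{proba} shows that $nf_n(x)$ has a positive finite limit.

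Suppose now that $\Lambda(a):=E[N(Y^-\wedge a)]$ tends to infinity. Choose $y_0$ large, and then choose $y_j\ge4y_{j-1}$ inductively so that
$$2^{-j}\Lambda(y_j/2)\ge y_{j-1},\qquad j\ge1.$$
The law of $Y_*$ agrees with that of $Y$ on $(-\infty,-y_0)$, and gives mass $2^{-j}/N(y_j)$ to $y_j$ for each $j\ge1$. If $y_0$ is large enough, these parts have total mass and first absolute moment less than $1/4$. We place the remaining mass on $\{-1,1\}$ so that $Y_*$ is centered. Then $E[N(Y_*^+)]<\infty$, and $Y_*$ satisfies (\ref{T}).

Let $H$ and $J_\pm$ now refer to $Y_*$. By Proposition \ref{wronsk}, $H\asymp NJ_-\ge cN$ on $[1,\infty)$, and so $J_-\ge c\Lambda$ there. At $a_j=y_j/2$ we thus have
$$H(a_j)\,P(Y_*>a_j)\ge c\,2^{-j}\Lambda(a_j)\ge c\,y_{j-1}.$$
On the other hand, $Y_*$ has no mass in $(y_{j-1},a_j]$, so that by (\ref{HJ})
$$0\le J_+(a_j)-H(a_j)\,P(Y_*>a_j)\le J_+(y_{j-1})=y_{j-1}^{o(1)}.$$
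Hence $H(a_j)P(Y_*>a_j)/J_+(a_j)\to1$. By (\ref{slow}), $J_+$ is not slowly varying. Theorem \ref{main} shows that the convergence fails for every $x\geq0$. \cq

We end with an example in which the invariance principle holds although the probability of positivity is not of order $1/n$. Suppose that $\mu$ has finite variance $\sigma^2$, that $Y$ is bounded above, and that $P(Y<-y)\sim\lambda/(y^4\log y)$ with $\lambda>0$. Case (c) applies, $J_+$ is bounded and $J_-$ is unbounded. Here $(2p-1)qc_*=84$. When $\rho^2=2$, Proposition \ref{wronsk} and the identity in (\ref{logJ}) give $(\log J_-)'(y)\sim\lambda\sigma^2/(42\,y\log y)$. Returning to a general variance $\rho^2$ and applying Theorem \ref{proba}, we obtain
$$\P^n_x(\A)=\frac1n\,(\log n)^{-\frac{2\lambda\sigma^2}{21\rho^4}+o(1)}.$$

\end{document}
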